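\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\mathcal{L}_\alpha}

\title[A short construction of blow-up solutions]{A short construction of type II blow-up for the energy-critical wave equation with an inverse-square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary construction of type II blow-up solutions with concentration rate $t^{-1-\nu}$ for the equation
$$\partial_t^2u-\Delta u+\frac{\alpha}{|x|^2}u=u^5,\qquad x\in\R^3.$$
It works for all $\nu>0$ and $-\frac14<\alpha<\frac{15}{4}$, and so recovers and extends a theorem of D.~Wang. Inside the light cone we take the radius as the evolution variable and solve outward from the time axis. Outside the cone we solve a Goursat problem. Each step is one contraction in a weighted supremum norm. No correction of the profile, spectral analysis or modulation is needed.
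\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the focusing wave equation
\begin{equation}\label{eq:NLW}
\partial_t^2u+\La u=u^5,\qquad \La=-\Delta+\frac{\alpha}{r^2},\qquad r=|x|,\quad x\in\R^3,\tag{NLWp}
\end{equation}
with $\alpha>-\frac14$. By Hardy's inequality, the quadratic form of $\La$ on $C_0^\infty(\R^3\setminus\{0\})$ is comparable to $\|\nabla u\|_{L^2}^2$. We use the Friedrichs extension, whose form domain is $H^1(\R^3)$, so the energy space is $\dot H^1\times L^2$. An \emph{energy solution} on an interval $J$ is a function $u$ with $(u,\partial_tu)\in C(J,\dot H^1\times L^2)$ such that, for $t,t_1\in J$,
\begin{equation}\label{eq:duhamel}
u(t)=\cos((t-t_1)\omega)u(t_1)+\frac{\sin((t-t_1)\omega)}{\omega}\partial_tu(t_1)+\int_{t_1}^t\frac{\sin((t-s)\omega)}{\omega}u^5(s)\,ds,\qquad \omega=\sqrt{\La}.
\end{equation}
The scaling $u\mapsto\lambda^{1/2}u(\lambda t,\lambda x)$ preserves both the equation and the energy
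\begin{equation*}
\mathcal E[u](t)=\int_{\R^3}\Big(\frac12(\partial_tu)^2+\frac12|\nabla u|^2+\frac{\alpha}{2r^2}u^2-\frac16u^6\Big)dx.
\end{equation*}
With $\beta=\sqrt{1+4\alpha}$, the ground state is the stationary solution
\begin{equation*}
W_\alpha(r)=r^{-\frac12}Q(r),\qquad Q(R)=(3\beta^2)^{\frac14}\big(R^\beta+R^{-\beta}\big)^{-\frac12}.
\end{equation*}

A blow-up solution is of type II if it stays bounded in the energy space. Soliton resolution describes radial solutions of this kind as sums of rescaled ground states and a regular part; see \cite{DKM13} for $\alpha=0$ and \cite{LMZ22} for results with a potential. We are concerned with the existence of solutions having one bubble and a prescribed scale. The blow-up time is $t=0$, approached from above.

For $\alpha=0$, Krieger, Schlag and Tataru \cite{KST09} obtained the rates $\lambda(t)=t^{-1-\nu}$ with $\nu>\frac12$, and Krieger and Schlag \cite{KS14} reached all $\nu>0$. Their method builds an approximate solution of very high order and removes the remaining error by a distorted Fourier transform. Related arguments give oscillating rates \cite{DHKS14} and treat dimensions $4$ and $5$ \cite{Sam26}. Wang \cite{Wan24} carried the method over to \eqref{eq:NLW}, in the range
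\begin{equation}\label{eq:wang}
-\frac14+\frac1{16}<\alpha<\frac{15}4,\qquad \nu>\frac1{2\beta}.
\end{equation}
Constructions for related equations by modulation and energy estimates appear in \cite{HR12,Jen17,JLR22}. Recently Kadar \cite{Kad26} revisited the case $\alpha=0$, without symmetry and with several bubbles. He replaces the Fourier analysis by energy estimates, which are combined with an approximate solution of infinite order and with control of the zero and unstable modes.

We give a direct proof of the following statement, which contains \cite[Theorem 1.1]{Wan24}.

\begin{theorem}[main theorem]\label{thm:main}
Let $-\frac14<\alpha<\frac{15}4$, $\nu>0$ and $\lambda(t)=t^{-1-\nu}$. There is $\gamma>0$ such that for every $\delta>0$ one can find $t_0>0$ and a radial energy solution $u$ of \eqref{eq:NLW} on $(0,t_0]$ with the following properties.
\begin{itemize}
\item[(a)] For $|x|\le t\le t_0$ we have $u(t,x)=\lambda^{1/2}(t)W_\alpha(\lambda(t)x)+\eta(t,x)$, where
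\begin{equation*}
\int_{|x|<t}\Big((\partial_t\eta)^2+|\nabla\eta|^2+\frac{|\alpha|}{r^2}\eta^2+\eta^6\Big)dx\lesssim t^{2\gamma}.
\end{equation*}
\item[(b)] For $0<t\le t_0$,
\begin{equation*}
\int_{|x|\ge t}\Big((\partial_tu)^2+|\nabla u|^2+\frac{|\alpha|}{r^2}u^2+u^6\Big)dx<\delta.
\end{equation*}
\item[(c)] For $0<t\le t_0$ we have $|\mathcal E[u](t)-\mathcal E[W_\alpha]|<\delta$.
\item[(d)] The solution is bounded in the energy space and blows up exactly at $r=t=0$. Namely,
$$\lim_{t\to0^+}\int_{|x|<t}|\nabla u|^2dx=\int_{\R^3}|\nabla W_\alpha|^2dx>0,$$
whereas $u$ extends as a $C^1$ weak solution to a neighbourhood of each point $(0,x)$ with $x\ne0$.
\end{itemize}
\end{theorem}

\begin{remark}[on the range of parameters]
The two lower bounds in \eqref{eq:wang} are relaxed to $\alpha>-\frac14$ and $\nu>0$. The upper bound has a simple meaning here: we need an exponent $p<\frac52$ with $p(p-1)>|\alpha|$, and $\frac52\cdot\frac32=\frac{15}4$. We make no claim for $\alpha\ge\frac{15}4$.
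\end{remark}

\begin{remark}[on the comparison with \cite{Wan24}]
The potential term in the local energy of $\eta$ is printed there with $u^2$. We read it as $\eta^2$, since $\int_{|x|<t}r^{-2}u^2dx$ has a positive limit. For $\alpha>-\frac14+\frac1{25}$, and so throughout \eqref{eq:wang}, our solution lies in the Strichartz class of the Cauchy theory of \cite{MMZ20}; see Remark \ref{rem:strichartz}. The method of \cite{KST09,Wan24} also produces an expansion of $\eta$ and some Sobolev regularity above the energy level. These are not part of the theorem, and we do not pursue them.
\end{remark}

\begin{remark}[on other rates]
The proof uses only that $\lambda\in C^2((0,1])$ satisfies, for some $\nu>0$,
\begin{equation}\label{eq:lambda}
\lambda'\le0,\qquad t|\lambda'|+t^2|\lambda''|\lesssim\lambda,\qquad \lambda(t)\gtrsim t^{-1-\nu}.
\end{equation}
The theorem therefore holds for every such $\lambda$, including the oscillating rates of \cite{DHKS14}.
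\end{remark}

The proof has three steps.
\begin{itemize}
\item[Step 1.] The function $w=ru$ solves a wave equation in one space dimension, where $t$ and $r$ can exchange roles. For the evolution in $r$, the region determined by the half-axis $\{r=0,\ t>0\}$ is the cone $\{r<t\}$. We require $u$ to agree with the bubble to leading order at $r=0$ \emph{at every time}. D'Alembert's formula then gives a Volterra equation for $r\eta$.
\item[Step 2.] The kernel of this equation is positive, and we exhibit an explicit supersolution. With it as a weight, the equation is a contraction up to and including $r=t$.
\item[Step 3.] We continue the solution to $r>t$ from its values on the cone, by a second contraction. The energy bounds follow by integrating pointwise bounds.
\end{itemize}

The difference from the works above lies in Step 1. The negative eigenvalue and the zero mode of the linearized operator are obstacles to the evolution in $t$. In the evolution in $r$, the potential created by the bubble costs only a bounded factor, because $\int_0^\infty Q^4\,dR/R<\infty$. The uncorrected bubble is then a good enough approximation. The price is that the argument is tied to radial symmetry.

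The individual tools are classical. Exchanging $t$ and the space variable is known as the sidewise method in the control theory of one-dimensional waves; see \cite{Zua93,SZ21}. The reduction $w=ru$ is basic in the radial theory, for instance in \cite{DKM13}. Exponential weights for Volterra equations go back to Bielecki \cite{Bie56}. Our weight involves the scale at the retarded time $t-r$, which is used for another purpose in the ansatz of \cite{Kad26}. We are not aware of an earlier sidewise construction of type II blow-up. The proof does not invoke any result of the papers cited.

Section \ref{sec:perturbed} fixes the exponents and derives the equation for the perturbation. Section \ref{sec:linear} contains the linear estimates. The two contractions are carried out in Section \ref{sec:construction}, and Section \ref{sec:proof} completes the proof.

We use the following notation.
\begin{itemize}
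\item $R=\lambda(t)r$, $a=r/t$ and $\partial_\pm=\partial_r\pm\partial_t$. The operators $\partial_\pm$ are read as directional derivatives along the characteristic lines.
\item $D_T=\{(t,r):0<r\le t,\ t+r\le2T\}$, where $0<T\le\frac12$.
\item $A\lesssim B$ means $A\le CB$. Constants may depend on $\alpha$ and on the function $\lambda$, but not on $T$ or $\delta$. Any further dependence is shown by a subscript.
\end{itemize}

\section{The perturbed equation}\label{sec:perturbed}

Since $|\alpha|<\frac{15}4$, we can fix $0<\kappa<\min\{\frac12,\frac\beta2,\frac1{2\nu}\}$ so small that
\begin{equation}\label{eq:p}
p:=\frac52-\kappa\quad\text{satisfies}\quad p(p-1)>|\alpha|.
\end{equation}
Set
\begin{equation*}
\gamma=\kappa\nu,\qquad \sigma=\frac12+\gamma,\qquad q=p-\sigma=2-\kappa-\gamma,\qquad \Phi_0(t,r)=r^pt^{-q}.
\end{equation*}
Then $p>2$, $\frac12<\sigma<1$ and $q>0$. In particular
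\begin{equation}\label{eq:Phi0}
r^{-2}\Phi_0\le t^{\sigma-2},\qquad r^{-\frac12}\Phi_0\le t^\gamma\qquad\text{for }0<r\le t.
\end{equation}

For radial $u$ and $r>0$, equation \eqref{eq:NLW} is equivalent to the following equation for $w=ru$:
\begin{equation}\label{eq:w}
\partial_-\partial_+w=(\partial_r^2-\partial_t^2)w=f(r,w),\qquad f(r,w):=\frac{\alpha}{r^2}w-\frac{w^5}{r^4}.
\end{equation}
The bubble $u_0=\lambda^{1/2}W_\alpha(\lambda r)$ corresponds to $w_0=ru_0=r^{1/2}Q(R)$. The formula for $Q$ gives
\begin{equation}\label{eq:Q}
|RQ'|\le\frac\beta2Q,\qquad (R\partial_R)^2Q=\frac{\beta^2}4Q-Q^5,\qquad 0<Q(R)\lesssim\min\{R^\kappa,R^{-\kappa}\}.
\end{equation}
Hence $\partial_r^2w_0=f(r,w_0)$. Together with \eqref{eq:lambda}, we also get for all $r>0$
\begin{equation}\label{eq:w0}
|w_0|+r|\partial_rw_0|+t|\partial_tw_0|+t^2|\partial_t^2w_0|\lesssim r^{\frac12}Q(R)\lesssim r^{\frac12-\kappa}t^{\kappa+\gamma}.
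\end{equation}
Thus $w=w_0+z$ solves \eqref{eq:w} if and only if
\begin{equation}\label{eq:z}
\partial_-\partial_+z=e_0+N(z),\qquad e_0:=\partial_t^2w_0,\qquad N(z):=f(r,w_0+z)-f(r,w_0).
\end{equation}
Note that $N$ includes the terms linear in $z$. By \eqref{eq:w0}, the error satisfies
\begin{equation}\label{eq:e0}
|e_0|\lesssim r^{-2}\Phi_0.
\end{equation}

\section{Sidewise analysis of the linearized operator}\label{sec:linear}

For a function $F$ on $D_T$, consider its integrals along the two characteristics that join $(t,r)$ to the axis, and over the triangle between them:
\begin{equation*}
I_\pm F(t,r)=\int_0^rF\big(t\mp(r-\rho),\rho\big)\,d\rho,\qquad
\mathcal IF(t,r)=\frac12\int_0^r\int_{t-(r-\rho)}^{t+(r-\rho)}F(s,\rho)\,ds\,d\rho.
\end{equation*}
If $(t,r)\in D_T$, this triangle lies in $D_T$, because its points satisfy $s-\rho\ge t-r$ and $s+\rho\le t+r$. All three operators preserve positivity.

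\begin{lemma}[integration from the axis]\label{lem:dalembert}
Let $F$ be continuous on $D_T$ with $|F|\le Mt^{\sigma-2}$, and let $z=\mathcal IF$. Then $z$ and $\partial_+z$ are continuous on $D_T$, including the side $r=t$, and $\partial_-\partial_+z=F$. Moreover, $z$ is $C^1$ where $r<t$, and
\begin{equation}\label{eq:zbounds}
\frac{|z|}r+|\partial_+z|\lesssim Mt^{\sigma-1}\quad(r\le t),\qquad |\partial_-z|\lesssim M(t-r)^{\sigma-1}\quad(r<t).
\end{equation}
\end{lemma}

\begin{proof}
Since $\sigma>0$, we have $F\in L^1(D_T)$, so $z$ is continuous. Fubini's theorem in characteristic coordinates gives $z=I_+I_-F$ on $D_T$, and $z=I_-I_+F$ where $r<t$.

The integral $I_-F(t,r)$ involves only times $\ge t$, so it is continuous on $D_T$. The integral $I_+F(t,r)$ involves only times $\ge t-r$, so it is continuous where $r<t$. As $\partial_\pm I_\pm$ is the identity, we obtain $\partial_\pm z=I_\mp F$ and $\partial_-\partial_+z=F$, with the stated regularity. Finally,
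\begin{equation*}
|I_-F|\le Mrt^{\sigma-2}\le Mt^{\sigma-1},\qquad |I_+F|\le M\int_{t-r}^ts^{\sigma-2}ds\le\frac{M}{1-\sigma}(t-r)^{\sigma-1},
\end{equation*}
and $|z|\le M\int_{t-r}^ts^{\sigma-1}ds\le M\sigma^{-1}rt^{\sigma-1}$.
\end{proof}

The linearization of $f$ at $w_0$ is $r^{-2}(\alpha-5Q^4(R))$. We dominate it by
\begin{equation*}
V(t,r):=\frac{p(p-1)+80Q^4(R)}{r^2}.
\end{equation*}
The next lemma is the main estimate of the paper.

\begin{lemma}[a supersolution]\label{lem:weight}
There is a continuous function $\Phi$ on $D_T$ such that
\begin{equation*}
\Phi_0\le\Phi\lesssim\Phi_0\qquad\text{and}\qquad \mathcal I(V\Phi)\le\Phi.
\end{equation*}
\end{lemma}

\begin{proof}
For $r<t$, put
\begin{equation*}
R_*=r\lambda(t-r),\qquad h=a+\int_0^{R_*}Q^4(S)\frac{dS}S.
\end{equation*}
By \eqref{eq:Q}, $h$ is nonnegative and bounded. It extends continuously to $r=t$, where $R_*=\infty$. We have
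\begin{equation*}
\partial_\pm a=\frac{1\mp a}t,\qquad \partial_+R_*=\frac{R_*}r,\qquad \partial_-R_*=\frac{R_*}r-2r\lambda'(t-r)\ge\frac{R_*}r.
\end{equation*}
Therefore
\begin{equation}\label{eq:h}
\partial_+h\ge0,\qquad r\,\partial_-h\ge a+Q^4(R_*).
\end{equation}
Furthermore, there is a constant $C_0$ with
\begin{equation}\label{eq:compare}
Q^4(R)\le C_0\big(a+Q^4(R_*)\big).
\end{equation}
For $a\ge\frac12$ this holds because $Q$ is bounded. For $a\le\frac12$ we have $1\le R_*/R\lesssim1$ by \eqref{eq:lambda}, so $Q(R)\lesssim Q(R_*)$ by the first inequality in \eqref{eq:Q}.

Let $K=2q(q+1)+160C_0$, and define
\begin{equation*}
\Phi=e^{Kh}\Phi_0,\qquad \Psi=e^{Kh}\partial_+\Phi_0=(p-qa)\frac\Phi r.
\end{equation*}
Note that $p-qa\ge\sigma>\frac12$. For $r<t$, \eqref{eq:h} and \eqref{eq:compare} give
\begin{align*}
\partial_+\Phi&=\Psi+K(\partial_+h)\Phi\ge\Psi,\\
\partial_-\Psi&=e^{Kh}(\partial_r^2-\partial_t^2)\Phi_0+K(\partial_-h)\Psi\\
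&\ge\Big(p(p-1)-q(q+1)a^2+\frac K2\big(a+Q^4(R_*)\big)\Big)\frac{\Phi}{r^2}\ge V\Phi.
\end{align*}
Both $\Phi$ and $\Psi$ tend to $0$ at each point of the half-axis $\{r=0,\ t>0\}$. Integrating along characteristics, we find $I_-(V\Phi)\le\Psi$ and $I_+\Psi\le\Phi$. Hence $\mathcal I(V\Phi)=I_+I_-(V\Phi)\le\Phi$ for $r<t$.

By \eqref{eq:Phi0} we have $V\Phi\lesssim t^{\sigma-2}$, so $\mathcal I(V\Phi)$ is continuous on $D_T$ by Lemma \ref{lem:dalembert}. The inequality thus extends to $r=t$.
\end{proof}

\section{Construction of the solution}\label{sec:construction}

\subsection{Inside the light cone}

\begin{proposition}\label{prop:in}
For all small $T$ there is a solution $z$ of \eqref{eq:z} on $D_T$ with $|z|\le r^{1/2}$. It has the regularity stated in Lemma \ref{lem:dalembert} and satisfies \eqref{eq:zbounds} with $M\lesssim1$.
\end{proposition}

\begin{proof}
By \eqref{eq:p}, we can choose $\theta\in(\frac12,1)$ and $\varepsilon\in(0,1)$ with $|\alpha|+40\varepsilon^4\le\theta p(p-1)$. If $|z|\le\varepsilon r^{1/2}$, then
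\begin{equation}\label{eq:lip}
|\partial_wf(r,w_0+z)|\le\frac{|\alpha|+5(Q(R)+\varepsilon)^4}{r^2}\le\frac{|\alpha|+40\varepsilon^4+40Q^4(R)}{r^2}\le\theta V.
\end{equation}
By \eqref{eq:e0}, there is a constant $A$, independent of $T$, with $|e_0|\le(1-\theta)AV\Phi$.

Let $X$ be the set of continuous functions on $D_T$ with $\|z\|:=\sup|z|/\Phi\le A$. It is complete for this norm. By \eqref{eq:Phi0}, every $z\in X$ satisfies $|z|\lesssim T^\gamma r^{1/2}$, and so $|z|\le\varepsilon r^{1/2}$ once $T$ is small. For $z,z_1,z_2\in X$, \eqref{eq:lip} now yields
\begin{equation*}
|e_0+N(z)|\le AV\Phi,\qquad |N(z_1)-N(z_2)|\le\theta\|z_1-z_2\|\,V\Phi.
\end{equation*}
By Lemmas \ref{lem:dalembert} and \ref{lem:weight}, the map $z\mapsto\mathcal I(e_0+N(z))$ sends $X$ to itself and has Lipschitz constant at most $\theta$. Let $z$ be its fixed point. Since $AV\Phi\lesssim t^{\sigma-2}$, Lemma \ref{lem:dalembert} with $F=e_0+N(z)$ gives the remaining assertions.
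\end{proof}

\subsection{Outside the light cone}

In this subsection we write functions in the coordinates
\begin{equation*}
\xi=\frac{r-t}2,\qquad y=\frac{r+t}2,\qquad\text{so that}\quad r=\xi+y,\quad \partial_\xi=\partial_-,\quad \partial_y=\partial_+.
\end{equation*}
We work in the region
\begin{equation*}
\Omega=\{y>0,\ 0\le\xi\le2y\}=\{r>0,\ -r/3\le t\le r\},
\end{equation*}
which reaches past the blow-up time. In $\Omega$ we have $y\le r\le3y$.

\begin{proposition}\label{prop:out}
Let $B>0$, and let $T$ be small in terms of $B$. Suppose that $\varphi\in C^1((0,\infty))$ vanishes for $y\ge T$ and that $|\varphi|+y|\varphi'|\le By^\sigma$. Then \eqref{eq:w} has a solution $w\in C^1(\Omega)$ which equals $\varphi$ on $\{\xi=0\}$, vanishes for $y\ge T$, and satisfies
\begin{equation}\label{eq:outbounds}
|w|\le r^{\frac12},\qquad \frac{|w|}r+|\partial_+w|+|\partial_-w|\lesssim Br^{\sigma-1}.
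\end{equation}
\end{proposition}

\begin{proof}
We solve
\begin{equation}\label{eq:goursat}
w(\xi,y)=\varphi(y)-\int_0^\xi\int_y^\infty f\big(\xi'+y',w(\xi',y')\big)\,dy'\,d\xi'.
\end{equation}
The domain of integration lies in $\Omega$. Put $L=18/(1-\sigma)$ and $\Theta=y^\sigma e^{L\xi/y}$, so that $y^\sigma\le\Theta\le e^{2L}y^\sigma$. Let $Y$ be the set of continuous functions on $\Omega$ that vanish for $y\ge T$ and satisfy $\sup|w|/\Theta\le2B$.

If $2Be^{2L}T^\gamma\le1$, then $|w|\le r^{1/2}$ for all $w\in Y$. In this range $|\partial_wf|\le(|\alpha|+5)r^{-2}\le9y^{-2}$. Moreover,
\begin{equation*}
\int_0^\xi\int_y^\infty\frac{9\,\Theta(\xi',y')}{y'^2}\,dy'\,d\xi'\le\frac{9y^{\sigma-1}}{1-\sigma}\int_0^\xi e^{L\xi'/y}d\xi'\le\frac12\Theta(\xi,y).
\end{equation*}
As $f(r,0)=0$ and $|\varphi|\le B\Theta$, the right side of \eqref{eq:goursat} maps $Y$ to itself and is a contraction for the norm $\sup|w|/\Theta$. Its fixed point is $C^1$, with
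\begin{equation*}
\partial_yw=\varphi'(y)+\int_0^\xi f\,d\xi',\qquad \partial_\xi w=-\int_y^\infty f\,dy'.
\end{equation*}
The first formula gives \eqref{eq:w}. Since $|f|\lesssim By^{\sigma-2}$ and $\xi\le2y$, the two formulas give \eqref{eq:outbounds}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: gluing.} Let $z$ be given by Proposition \ref{prop:in}. Fix a smooth function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$, and set
\begin{equation*}
\varphi(y)=\chi(y/T)\,(w_0+z)\big|_{t=r=y}.
\end{equation*}
Differentiation in $y$ along the cone is $\partial_+$. So $\varphi$ is $C^1$, and \eqref{eq:w0} and \eqref{eq:zbounds} give $|\varphi|+y|\varphi'|\le By^\sigma$ with $B$ independent of $T$. For small $T$, Proposition \ref{prop:out} applies.

Let $t_0=T/2$. For $0<t\le t_0$, define $w$ to be $w_0+z$ when $r\le t$, and the solution of Proposition \ref{prop:out} when $r\ge t$. Put $u=w/r$ and $\eta=z/r$. Note that $u=0$ for $r\ge2T$.

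On $r=t$, both definitions give $w=\varphi$ and $\partial_+w=\varphi'$. Hence $w$ and $\partial_+w$ are continuous across the cone. On each side, the derivative of $\partial_+w$ along the lines $t+r=\text{const}$ is the continuous function $f(r,w)$. Therefore \eqref{eq:w} holds in distributions on $(0,t_0)\times(0,\infty)$. Equivalently, \eqref{eq:NLW} holds in distributions on $(0,t_0)\times(\R^3\setminus\{0\})$.

\smallskip
\textbf{Step 2: $u$ is an energy solution.} Let $J\subset(0,t_0]$ be a compact interval. For $t\in J$ and $r\ne t$, the bounds \eqref{eq:Q}, \eqref{eq:w0}, \eqref{eq:zbounds} and \eqref{eq:outbounds} give
\begin{equation*}
|\partial_tw|+|\partial_rw|+\frac{|w|}r\lesssim_Jr^{\kappa-\frac12}+|t-r|^{\gamma-\frac12}.
\end{equation*}
Since $w$ is continuous, and $C^1$ off the cone, these pointwise derivatives are also its weak derivatives. The functions $\partial_tw$, $\partial_rw$ and $w/r$ are bounded in $L^m(0,2T)$ for some $m>2$, uniformly for $t\in J$, and they are continuous off the cone. By Vitali's convergence theorem, they are continuous in $t$ with values in $L^2(dr)$.

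Now $r\partial_tu=\partial_tw$ and $r\partial_ru=\partial_rw-w/r$. Thus $\partial_tu$, $\partial_ru$ and $u/r$ are continuous in $t$ with values in $L^2(\R^3)$. Since the support is bounded, $u\in C(J,H^1)\cap C^1(J,L^2)$.

By the Hardy and Sobolev inequalities, $\La u$ and $u^5$ belong to $C(J,H^{-1})$. As $C_0^\infty(\R^3\setminus\{0\})$ is dense in $H^1(\R^3)$, Step 1 shows that $\partial_t^2u+\La u=u^5$ in $C(J,H^{-1})$. By the functional calculus, the function
\begin{equation*}
s\mapsto\cos((t-s)\omega)u(s)+\frac{\sin((t-s)\omega)}{\omega}\partial_su(s)
\end{equation*}
is then $C^1$ with values in $L^2$, and its derivative is $\omega^{-1}\sin((t-s)\omega)u^5(s)$. Integration from $t_1$ to $t$ gives \eqref{eq:duhamel}.

\smallskip
\textbf{Step 3: proof of (a) and (b).} If $v=\zeta/r$ is radial and $|\zeta|\le r^{1/2}$, then
\begin{equation*}
r^2\Big((\partial_tv)^2+|\nabla v|^2+\frac{|\alpha|}{r^2}v^2+v^6\Big)\lesssim|\partial_+\zeta|^2+|\partial_-\zeta|^2+\frac{\zeta^2}{r^2}.
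\end{equation*}
We apply this with $\zeta=z$ for $r<t$ and with $\zeta=w$ for $r>t$. By \eqref{eq:zbounds} and \eqref{eq:outbounds}, the integrals in (a) and (b) are at most constant multiples of
\begin{equation*}
\int_0^t(t-r)^{2\gamma-1}dr\lesssim t^{2\gamma}\qquad\text{and}\qquad\int_0^{2T}r^{2\gamma-1}dr\lesssim T^{2\gamma},
\end{equation*}
respectively. This proves (a), and it proves (b) when $T$ is small.

\smallskip
\textbf{Step 4: proof of (c) and (d).} By \eqref{eq:w0},
\begin{equation}\label{eq:tail}
\int_{|x|<t}(\partial_tu_0)^2dx+\int_{|x|>t}|\nabla u_0|^2dx\lesssim t^{2\kappa+2\gamma}\Big(\frac1{t^2}\int_0^tr^{1-2\kappa}dr+\int_t^\infty r^{-1-2\kappa}dr\Big)\lesssim t^{2\gamma}.
\end{equation}
Combining this with Step 3, we obtain
\begin{equation*}
\sup_{0<t\le t_0}\big\|(u-u_0,\partial_tu)(t)\big\|_{\dot H^1\times L^2}\lesssim T^\gamma.
\end{equation*}
In particular, $u$ is bounded in the energy space. The energy is scale invariant and continuous at $(W_\alpha,0)$, so (c) holds when $T$ is small.

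The limit in (d) follows from (a) and \eqref{eq:tail}. It shows that $u(t)$ has no limit in $\dot H^1$ as $t\to0^+$, so $u$ cannot be continued to $t=0$ as an energy solution. On the other hand, each point $(t,r)=(0,r)$ with $r>0$ is interior to $\Omega$, where Proposition \ref{prop:out} provides a $C^1$ extension. This proves (d).
\end{proof}

\begin{remark}[Strichartz norms]\label{rem:strichartz}
On a compact interval $J\subset(0,t_0]$, the formula for $W_\alpha$ and the bounds \eqref{eq:zbounds} and \eqref{eq:outbounds} give $|u|\lesssim_J1+r^{(\beta-1)/2}$. Suppose that $\beta>\frac25$, that is, $\alpha>-\frac14+\frac1{25}$. Since the support of $u$ is bounded, we get $u\in L^\infty(J,L^{10})$, and hence $u\in L^5_tL^{10}_x\cap L^8_{t,x}$ on $J\times\R^3$.
\end{remark}

\end{document}
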